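\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\sect#1{\refstepcounter{section}\subsection*{\thesection}\label{#1}}
\def\a{\mathfrak{a}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\z{\mathfrak{z}}
\def\bi{{\bar\imath}}
\def\bj{{\bar\jmath}}
\def\bk{{\bar k}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\de{\delta}
\def\ep{\varepsilon}
\def\si{\sigma}
\def\ot{\otimes}
\def\End{\operatorname{End}}
\def\gr{\operatorname{gr}}
\def\U{\operatorname{U}}
\def\Sym{\operatorname{S}}
\def\glN{\mathfrak{gl}_{N|N}}
\def\pN{\mathfrak{p}_N}
\def\X{\mathrm{X}(\pN)}
\def\Y{\mathrm{Y}(\pN)}
\def\YT{\widetilde{\mathrm{Y}}(\pN)}
\def\YN{\mathrm{Y}(\mathfrak{gl}_N)}

\begin{document}

\title{Liouville formula for the periplectic Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}
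\maketitle

\begin{abstract}
We give a short proof of Nazarov's theorem that the quantum Berezinian is
central in the extended Yangian of the periplectic Lie superalgebra. It
follows from a Liouville formula, obtained by expanding one minor in two ways.
This formula also shows that the Poincar\'e--Birkhoff--Witt Theorem and the
description of the centre require a change in the definition of the Yangian.
We make this change and prove both.
\end{abstract}

\noindent{\bf Keywords} Periplectic Lie superalgebra, quantum Berezinian, Yangian

\smallskip
\noindent{\bf Subject Classifications} 16T20, 17A70, 17B37

%==============================================================================
\sect{s1}

Let $N$ be a positive integer, and let $\X$ be the extended Yangian of the
periplectic Lie superalgebra $\pN\subset\glN$. This algebra was studied by
Nazarov in \cite{N}, and its $R$-matrix goes back to \cite{N2}. Two series in
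$u^{-1}$ with central coefficients in $\X$ appear in \cite{N}. One of them,
$Z(u)$, is quadratic in the generators, and its centrality is easy. The other
is the {\it quantum Berezinian}
$$
B(u)=A(u)\,A(1-N-u)
$$
where $A(u)$ is the quantum determinant of an $N\times N$ block of the matrix
of generators. The centrality of $B(u)$ is the main theorem
\cite[Theorem~3]{N}. Its proof there fills nine sections. It uses fused
$R$-matrices acting from the left and from the right on $2N+1$ copies of
$\CC^{N|N}$. We know of no other proof in the literature.

Here we derive that theorem, for every $N$, from the identity
$$
Z(-u)\,B(u+1)=Z(u+N)\,B(u)
$$
which appears to be new. The identity is our Theorem \ref{T1}, and the
centrality is our Theorem \ref{T2}. To get the identity we border the block by
one row and one column, and expand the resulting minor twice: with the new row
placed first, and with it placed last. The argument is in Sections \ref{s5} to
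\ref{s7}, while Sections \ref{s2} to \ref{s4} contain the definitions and the
construction of $Z(u)$. The only result quoted in this proof is the classical
centrality of the quantum determinant in the Yangian $\YN$. No fusion
procedure is needed, nor even the Yang--Baxter equation for the periplectic
$R$-matrix.

Our identity is a periplectic counterpart of the quantum Liouville formula
found in \cite{N1} for the Yangian of $\mathfrak{gl}_{M|N}$, see \cite{N4} for
a detailed proof. Our use of cofactors is modelled on the proof of that formula
for $\YN$ in \cite[Section~5]{MNO}. That a one-sided antisymmetry is enough for
expanding minors is the basic idea of the theory of Manin matrices
\cite{CF,CFR}. For $\mathfrak{gl}_{M|N}$ another proof of centrality of the
quantum Berezinian, by Gauss decomposition, was given by Gow \cite{G}.

The identity has a further consequence. In \cite{N} the Yangian $\Y$ is the
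quotient of $\X$ by the relation $Z(u)=1$. In this quotient we get
$B(u+1)=B(u)$, and hence $B(u)=1$. Therefore two statements made in \cite{N}
about $\Y$ are false as they stand. These are the analogue of the
Poincar\'e--Birkhoff--Witt Theorem \cite[Theorem~2]{N}, and the claim
\cite[Corollary~4]{N} that the coefficients of $B(u)$ at
$u^{-2},u^{-4},\ldots$ freely generate the centre. Both become true if one
imposes only the weaker relation $Z(u)\,Z(-u)=1$. In this form they are our
Theorems \ref{T3} and \ref{T4}, proved in Sections \ref{s8} to \ref{s11}. The
quotient by $Z(u)=1$ is described in Section~\ref{s12}. None of these five
sections is used in the proof of the main theorem.

%==============================================================================
\sect{s2}

We keep the conventions of \cite{N}. The ground field is $\CC$. Tensor products
of $\ZZ_2$-graded algebras and of their modules obey the sign rule, and square
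brackets denote supercommutators. Subscripts such as those in $X_1$ or $R_{13}$
show the tensor factors in which an element is placed.

Unless restricted explicitly, the indices $i,j,k,l$ take the values
$\pm1,\ldots,\pm N$. The parity $\bi$ is $0$ for positive $i$ and $1$ for
negative $i$. The space $V=\CC^{N|N}$ has a basis of vectors $e_i$ of parities
$\bi$, and $E_{ij}\in\End V$ are the matrix units. The linear map
$$
\theta:\,E_{ij}\mapsto E_{-j,-i}\,(-1)^{\bi\bj+\bj}
$$
is an involutive antiautomorphism of the $\ZZ_2$-graded algebra $\End V$. It is
called $\tau\pi$ in \cite{N}. We write $\theta_p$ for $\theta$ applied in the
$p$-th tensor factor. Put
$$
P=\sum_{i,j}E_{ij}\ot E_{ji}\,(-1)^{\bj},
\qquad
Q=\sum_{i,j}E_{ij}\ot E_{-i,-j}\,(-1)^{\bi\bj+\bi+\bj}.
$$
Then $Q=\theta_2(P)=-\theta_1(P)$. On $V\ot V$ these two elements act by
\begin{equation}\label{act}
P(e_i\ot e_j)=e_j\ot e_i\,(-1)^{\bi\bj},
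\qquad
Q(e_i\ot e_j)=\de_{i,-j}\sum_k e_k\ot e_{-k}\,(-1)^{\bk}.
\end{equation}
So $Q$ has rank one, and
\begin{equation}\label{pq}
P^2=1,\qquad PQ=-Q,\qquad QP=Q,\qquad Q^2=0.
\end{equation}
It follows that the {\it periplectic $R$-matrix}
$$
R(u,v)=1-\frac{P}{u-v}+\frac{Q}{u+v}
$$
has the properties
\begin{gather}
\label{unit}
R(u,v)\,R(-u,-v)=1-(u-v)^{-2},\qquad R_{21}(u,v)=R_{12}(-v,-u),
\\
\label{theta}
\theta_1(R(u,v))=R(u,-v),\qquad \theta_2(R(u,v))=R(-u,v).
\end{gather}

For $X\in\End V$ we have $PX_1=X_2P$ and $X_1P=PX_2$. Applying $\theta_2$ gives
$QX_1=Q\,\theta(X)_2$ and $X_1Q=\theta(X)_2\,Q$. Thus by \eqref{theta} a factor
$R_{13}(u,v)$ standing next to $Q_{12}$ may be replaced by $R_{23}(u,-v)$. Now
\eqref{unit} yields
\begin{equation}\label{cross}
\begin{split}
Q_{12}\,R_{13}(u,v)\,R_{23}(-u,v)&=R_{23}(-u,v)\,R_{13}(u,v)\,Q_{12}\\
&=\bigl(1-(u+v)^{-2}\bigr)\,Q_{12}.
\end{split}
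\end{equation}

%==============================================================================
\sect{s3}

The {\it extended Yangian} $\X$ is the associative unital algebra with
generators $T_{ij}^{(r)}$ of parities $\bi+\bj$, where $r\geqslant1$, and with
the following relations. Put
$$
T_{ij}(u)=\de_{ij}+\sum_{r\geqslant1}T_{ij}^{(r)}u^{-r},
\qquad
T(u)=\sum_{i,j}E_{ij}\ot T_{ij}(u).
$$
Let $T_p(u)$ be the copy of $T(u)$ in $(\End V)^{\ot m}\ot\X[[u^{-1}]]$ which
uses the $p$-th factor $\End V$. The relations are
\begin{equation}\label{rtt}
R(u,v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R(u,v).
\end{equation}
As usual, denominators are to be cleared. Then the powers of $u$ and $v$ are
bounded from above. So we may substitute $\pm u+a$ with $a\in\CC$ for either
variable, and expand the result in $u^{-1}$.

The algebra $(\End V)^{\ot m}\ot\X$ acts on the free right $\X$-module
$V^{\ot m}\ot\X$. Hence its elements can be regarded as matrices over $\X$.
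By the sign rule, the coefficient of the vector
$T_1(u_1)\ldots T_m(u_m)\,(e_{j_1}\ot\ldots\ot e_{j_m})$ at
$e_{i_1}\ot\ldots\ot e_{i_m}$ is
\begin{equation}\label{coef}
T_{i_1j_1}(u_1)\ldots T_{i_mj_m}(u_m)\,(-1)^s,
\qquad
s=\sum_{p=1}^m(\bi_p+\bj_p)(\bj_p+\bi_{p+1}+\ldots+\bi_m).
\end{equation}
Indeed, when $T_p(u_p)$ is applied, its entry moves past all $m$ vectors and
its matrix unit moves past the first $p-1$ of them.

%==============================================================================
\sect{s4}

The next proposition and its proof are from \cite[Section~8]{N}. We include the
argument so that nothing below depends on the results of that article.

\begin{proposition}\label{P1}
There is a series $Z(u)=1+Z^{(1)}u^{-1}+Z^{(2)}u^{-2}+\ldots$ with even central
coefficients in $\X$ such that $Q\,T_1(u)\,T_2(-u)=Q\,Z(u)$. In terms of matrix
entries,
\begin{equation}\label{Z}
\sum_k T_{ki}(u)\,T_{-k,j}(-u)\,(-1)^{\bj\bk}=\de_{i,-j}\,Z(u).
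\end{equation}
\end{proposition}

\begin{proof}
The residue of \eqref{rtt} at $v=-u$ is the equality
$Q\,T_1(u)\,T_2(-u)=T_2(-u)\,T_1(u)\,Q$. As $Q$ is a complex matrix of rank
one, both sides have the form $Q\,Z(u)$. Applying the left side to
$e_i\ot e_j$ and using \eqref{act} and \eqref{coef} gives \eqref{Z}. In
particular, $Z(u)$ is even and has constant term $1$. Next, by \eqref{rtt}
\begin{multline*}
R_{13}(u,v)\,R_{23}(-u,v)\,T_1(u)\,T_2(-u)\,T_3(v)\\
=T_3(v)\,T_1(u)\,T_2(-u)\,R_{13}(u,v)\,R_{23}(-u,v).
\end{multline*}
Multiply this by $Q_{12}$ on the left, use \eqref{cross} on both sides and
cancel the scalar factor. What remains is
$Q_{12}\,Z(u)\,T_3(v)=Q_{12}\,T_3(v)\,Z(u)$.
\end{proof}

%==============================================================================
\sect{s5}

The element $Q$ does not contribute to those entries of \eqref{rtt} where all
four indices are positive. Hence for $i,j,k,l>0$
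$$
(u-v)\,[\,T_{ij}(u),T_{kl}(v)\,]=T_{kj}(u)\,T_{il}(v)-T_{kj}(v)\,T_{il}(u).
$$
These are the defining relations of $\YN$. It is classical
\cite[Section~2]{MNO} that under these relations the {\it quantum determinant}
\begin{equation}\label{A}
A(u)=\sum_{\si\in\mathfrak{S}_N}(-1)^{\si}\,
T_{1,\si(1)}(u)\,T_{2,\si(2)}(u+1)\ldots T_{N,\si(N)}(u+N-1)
\end{equation}
satisfies
\begin{equation}\label{qdet}
[\,A(u),T_{ij}(v)\,]=0\quad\text{for}\quad i,j>0.
\end{equation}
Write
$$
B(u)=A(u)\,A(1-N-u)=1+B^{(1)}u^{-1}+B^{(2)}u^{-2}+\ldots\,.
$$

\begin{theorem}\label{T1}
In $\X[[u^{-1}]]$ we have $Z(-u)\,B(u+1)=Z(u+N)\,B(u)$.
\end{theorem}

The proof occupies the next two sections. First we deduce the main theorem of
\cite{N}.

\begin{theorem}\label{T2}
Each $B^{(r)}$ is a polynomial in $Z^{(1)},Z^{(2)},\ldots$ and is therefore
central in $\X$.
\end{theorem}

\begin{proof}
Put $W(u)=Z(u+N)\,Z(-u)^{-1}-1$. Theorem \ref{T1} says that
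\begin{equation}\label{rec}
B(u+1)-B(u)=W(u)\,B(u).
\end{equation}
The left side is divisible by $u^{-2}$, hence so is $W(u)$. Compare the
coefficients at $u^{-r-1}$ for $r\geqslant1$. On the left we get $-rB^{(r)}$
plus a linear combination of $B^{(1)},\ldots,B^{(r-1)}$. On the right only
$B^{(1)},\ldots,B^{(r-1)}$ and the coefficients of $W(u)$ occur. Induction on
$r$ and Proposition \ref{P1} complete the proof.
\end{proof}

%==============================================================================
\sect{s6}

Call a vector $\xi$ in $V^{\ot m}$, or in $V^{\ot m}\ot\X[[u^{-1}]]$,
{\it antisymmetric} if $P_{p,p+1}\,\xi=-\xi$ for all $p<m$.

\begin{lemma}\label{L1}
If $\xi\in V^{\ot m}$ is antisymmetric, then so is
$T_1(u)\,T_2(u+1)\ldots T_m(u+m-1)\,\xi$.
\end{lemma}

\begin{proof}
We have $R(u+1,u)=1-P+Q/(2u+1)$. So by \eqref{pq}
$$
(1+P)\,R(u+1,u)=0,\qquad R(u+1,u)\,(1-P)=2\,(1-P).
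$$
Take \eqref{rtt} at the arguments $(u+1,u)$. Multiply it by $1+P$ on the left
and by $1-P$ on the right. This gives $(1+P)\,T_2(u)\,T_1(u+1)\,(1-P)=0$, or
after conjugation by $P$,
$$
(1+P)\,T_1(u)\,T_2(u+1)\,(1-P)=0.
$$
Use this equality in the factors $p,p+1$ with $u+p-1$ in place of $u$. Since
$2\,\xi=(1-P_{p,p+1})\,\xi$ and $P_{p,p+1}$ commutes with $T_q$ for
$q\neq p,p+1$, the vector in the lemma is annihilated by $1+P_{p,p+1}$.
\end{proof}

By the {\it minor} with rows $i_1,\ldots,i_n$ and columns $j_1,\ldots,j_n$ we
mean the series
$$
\sum_{\si\in\mathfrak{S}_n}(-1)^{\si}\,
T_{i_1,j_{\si(1)}}(u)\,T_{i_2,j_{\si(2)}}(u+1)\ldots T_{i_n,j_{\si(n)}}(u+n-1).
$$
For $n=0$ it equals $1$.

\begin{lemma}\label{L2}
Let $i_1,\ldots,i_n$ be positive indices. Let $j_0,\ldots,j_n$ be distinct
indices of which exactly $\ep$ are negative, where $\ep=0$ or $\ep=1$. For
$j=j_p$ let $C_j(u)$ be $(-1)^p$ times the minor with rows $i_1,\ldots,i_n$ and
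columns $j_0,\ldots,j_{p-1},j_{p+1},\ldots,j_n$. For all other $j$ put
$C_j(u)=0$. Then for every index $k$
\begin{equation}\label{exp}
\sum_j C_j(u)\,T_{kj}(u+n)=\sum_j T_{kj}(u)\,C_j(u+1)\,(-1)^{\bk(\bj+\ep)}.
\end{equation}
Both sides are zero if $k$ is one of $i_1,\ldots,i_n$.
\end{lemma}

\begin{proof}
Let $\si$ run through the permutations of $0,\ldots,n$. Since $\ep\leqslant1$,
the vector
$$
\xi=\sum_\si(-1)^\si\,e_{j_{\si(0)}}\ot\ldots\ot e_{j_{\si(n)}}
$$
is antisymmetric. By Lemma \ref{L1} so is
$\eta=T_1(u)\ldots T_{n+1}(u+n)\,\xi$. Put $x=e_{i_1}\ot\ldots\ot e_{i_n}$.

Compute the coefficient of $\eta$ at $e_k\ot x$ by \eqref{coef}, collecting the
terms with the same $j=j_{\si(0)}$. Here $s\equiv\bk\bj+\ep$ modulo $2$, so the
coefficient is
$$
(-1)^\ep\sum_j T_{kj}(u)\,C_j(u+1)\,(-1)^{\bk\bj}.
$$
For the coefficient at $x\ot e_k$ collect the terms with the same
$j=j_{\si(n)}$. Now $s\equiv\bk\ep+\ep$, and we get
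$$
(-1)^{n+\ep+\bk\ep}\sum_j C_j(u)\,T_{kj}(u+n).
$$
All tensor factors of $x$ are even. Hence by the antisymmetry of $\eta$ the
second coefficient is $(-1)^n$ times the first, and both vanish when $k$ is
among $i_1,\ldots,i_n$.
\end{proof}

%==============================================================================
\sect{s7}

We now prove Theorem \ref{T1} by using Lemma \ref{L2} twice. First take the
rows $2,\ldots,N$ and the columns $1,\ldots,N$. In this case write $M_j(u)$ for
$C_j(u)$. For $k=1$ the right side of \eqref{exp} is just the sum \eqref{A}.
Thus for all $k>0$
\begin{equation}\label{cramer}
\sum_{l>0}M_l(v)\,T_{kl}(v+N-1)=\sum_{l>0}T_{kl}(v)\,M_l(v+1)=\de_{k1}\,A(v).
\end{equation}

Next take the rows $1,\ldots,N$ and the columns $-1,1,\ldots,N$. Then
$C_{-l}(u)=\de_{l1}\,A(u)$ for $l>0$. Let $K_k$ be the common value of the two
sides of \eqref{exp}:
\begin{equation}\label{K}
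K_k=\sum_j C_j(u)\,T_{kj}(u+N)=\sum_j T_{kj}(u)\,C_j(u+1)\,(-1)^{\bk\bj+\bk}.
\end{equation}
By the lemma $K_k=0$ for $k>0$. From now on put $v=-u-N$. For $l>0$ the
relation \eqref{Z} gives
\begin{align*}
\sum_k T_{kj}(u+N)\,T_{-k,l}(v)&=\de_{j,-l}\,Z(u+N),
\\
\sum_k T_{-k,l}(-u)\,T_{kj}(u)\,(-1)^{\bk\bj}&=-\,\de_{j,-l}\,Z(-u).
\end{align*}
To get the second line we changed the signs of $k$ and $u$ in \eqref{Z}.
Multiply the first expression in \eqref{K} by $T_{-k,l}(v)$ on the right, and
the second by $-(-1)^{\bk}\,T_{-k,l}(-u)$ on the left. Summing over $k$ we
obtain
\begin{align}
\label{right}
\sum_{k>0}K_{-k}\,T_{kl}(v)&=\de_{l1}\,A(u)\,Z(u+N),
\\
\label{left}
\sum_{k>0}T_{kl}(v+N)\,K_{-k}&=\de_{l1}\,Z(-u)\,A(u+1).
\end{align}
Now multiply \eqref{right} on the right and \eqref{left} on the left by the
same series $M_l(v+1)$, and sum over $l>0$. By \eqref{cramer} at $v$ and at
$v+1$ respectively,
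\begin{align*}
K_{-1}\,A(v)&=A(u)\,Z(u+N)\,M_1(v+1),
\\
A(v+1)\,K_{-1}&=M_1(v+1)\,Z(-u)\,A(u+1).
\end{align*}
So we have two expressions for the product $A(v+1)\,K_{-1}\,A(v)$:
$$
A(v+1)\,A(u)\,Z(u+N)\,M_1(v+1)=M_1(v+1)\,Z(-u)\,A(u+1)\,A(v).
$$
All factors here commute by \eqref{qdet} and Proposition \ref{P1}. The series
$M_1(v+1)$ has constant term $1$ and can be cancelled. Finally,
$A(u)\,A(v+1)=B(u)$ and $A(u+1)\,A(v)=B(u+1)$. This proves Theorem \ref{T1},
and with it Theorem \ref{T2}. \qed

%==============================================================================
\sect{s8}

The remaining sections deal with quotients of $\X$. There we need one
representation, and hence the Yang--Baxter equation \cite[Theorem~1]{N}. The
standard method of residues gives it quickly.

\begin{proposition}\label{P2}
We have
$$
R_{12}(u,v)\,R_{13}(u,w)\,R_{23}(v,w)=R_{23}(v,w)\,R_{13}(u,w)\,R_{12}(u,v).
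$$
\end{proposition}

\begin{proof}
Fix generic $v$ and $w$. The difference of the two sides is a rational function
of $u$ which vanishes at infinity and has at most simple poles, at $\pm v$ and
$\pm w$. The residue at $u=v$ is zero because $P_{12}$ exchanges $R_{13}(v,w)$
and $R_{23}(v,w)$. The residue at $u=-v$ is zero by \eqref{cross}. At $u=w$ the
residue is
$$
P_{13}\,R_{21}(v,w)\,R_{12}(w,v)-R_{12}(w,v)\,R_{21}(v,w)\,P_{13},
$$
which is zero by \eqref{unit}. By \eqref{theta} the map $\theta_3$ takes the
residue at $u=-w$ to
$$
R_{12}(-w,v)\,R_{23}(-v,w)\,P_{13}-P_{13}\,R_{23}(-v,w)\,R_{12}(-w,v).
$$
This is zero too: by the second equality in \eqref{unit}, conjugation by
$P_{13}$ exchanges $R_{12}(-w,v)$ and $R_{23}(-v,w)$.
\end{proof}

%==============================================================================
\sect{s9}

Denote by $\YT$ the quotient of $\X$ by the relation
\begin{equation}\label{zz}
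Z(u)\,Z(-u)=1.
\end{equation}
Elements of $\X$ and their images in a quotient will have the same names.

Let $T'(u)$ and $T''(u)$ be the copies of $T(u)$ with entries in the first and
in the second factor of $\X\ot\X$. Then $T''_1(u)$ commutes with $T'_2(v)$, and
$T'_1(u)$ with $T''_2(v)$. So $T'(u)\,T''(u)$ satisfies \eqref{rtt}, and the
usual comultiplication $\Delta:T(u)\mapsto T'(u)\,T''(u)$ is defined on $\X$.
It takes $Q\,Z(u)$ to
$$
Q\,T'_1(u)\,T'_2(-u)\,T''_1(u)\,T''_2(-u)=Q\,(Z(u)\ot Z(u)).
$$
Thus $\Delta(Z(u))=Z(u)\ot Z(u)$, and $\Delta$ is also defined on $\YT$.

Let $t$ be one more variable. Consider the series with constant term $1$
$$
c(u)=\bigl(1-(u+t)^{-2}\bigr)^{-1/2}\in\CC[t][[u^{-1}]].
$$
By Proposition \ref{P2} the assignment $T(u)\mapsto c(u)\,R(u,t)$ defines a
homomorphism $\rho:\X\to(\End V)[t]$. By \eqref{cross}
\begin{equation}\label{rhoz}
\rho(Z(u))=c(u)\,c(-u)\,\bigl(1-(u+t)^{-2}\bigr)=c(-u)/c(u).
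\end{equation}
Therefore $\rho$ factors through $\YT$. For $r\geqslant1$ the coefficient of
$c(u)$ at $u^{-r}$ has degree at most $r-2$ in $t$. Expanding $R(u,t)$ in
$u^{-1}$ we find that for $r\geqslant0$
\begin{equation}\label{rhot}
\rho(T_{ij}^{(r+1)})=-(-1)^{\bj}\,g_{ji}^{(r)}+\text{terms of lower degree in }t
\end{equation}
where
$$
g_{ij}^{(r)}=\bigl(E_{ij}-(-1)^r\,\theta(E_{ij})\bigr)\,t^r.
$$

Identify $\glN$ with $\End V$. Then $\omega=-\theta$ is an involutive
automorphism of this Lie superalgebra, and $\pN$ is its fixed point subalgebra.
The elements $g_{ij}^{(r)}$ span the {\it twisted current Lie superalgebra}
$$
\g=\{\,g(t)\in\glN[t]:\omega(g(t))=g(-t)\,\}.
$$

%==============================================================================
\sect{s10}

Filter $\YT$ by giving $T_{ij}^{(r)}$ the degree $r-1$. Let $Y_{ij}^{(r)}$ be
the class of $T_{ij}^{(r)}$ in the component of degree $r-1$ of the associated
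graded algebra $\gr\YT$. The map $\Delta$ respects the filtration, and the
induced comultiplication makes every $Y_{ij}^{(r)}$ primitive.

We will use the Poincar\'e--Birkhoff--Witt Theorem for Lie superalgebras
\cite[Theorem 5.15]{MM}: for the filtration of an enveloping algebra by the
number of factors, the associated graded algebra is the supersymmetric algebra.
The last step of the following proof is the well-known argument that a
coalgebra map from a connected coalgebra is injective if it is injective on
primitive elements, see \cite[Section~5.3]{Mo}.

\begin{theorem}\label{T3}
The assignment $-(-1)^{\bj}\,g_{ji}^{(r)}\mapsto Y_{ij}^{(r+1)}$ for
$r\geqslant0$ defines an isomorphism of $\ZZ_2$-graded algebras
$\varphi:\U(\g)\to\gr\YT$ which respects the comultiplications.
\end{theorem}

\begin{proof}
Let $L$ be the span of all $Y_{ij}^{(r)}$. Expand $1-R(u,v)$ in powers of
$u^{-1}$; every term has total degree $-1$ in $u,v$. So \eqref{rtt} expresses
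$[\,T_{ij}^{(r)},T_{kl}^{(s)}\,]$ as a linear combination of generators with
the upper index $r+s-1$, and of products of two generators whose upper indices
add up to $r+s-1$. The products have degree at most $r+s-3$. Hence $L$ is a Lie
superalgebra. By \eqref{rhot} the graded map associated with $\rho$ restricts
to a surjective homomorphism
\begin{equation}\label{Lg}
L\to\g:\,Y_{ij}^{(r+1)}\mapsto-(-1)^{\bj}\,g_{ji}^{(r)}.
\end{equation}

Let us show that it is injective. Modulo elements of degree less than $r-1$,
the coefficient at $u^{-r}$ in \eqref{Z}, with $-i$ in place of $i$, reads
$$
T_{-j,-i}^{(r)}+(-1)^{\bi\bj+\bj+r}\,T_{ij}^{(r)}\equiv\de_{ij}\,Z^{(r)}.
$$
In particular $Z^{(r)}$ has degree at most $r-1$ for every $r$. Moreover
$Z^{(r)}\equiv0$. For odd $r$ this follows by adding the congruences with
$i=j=1$ and with $i=j=-1$. For even $r$ it follows from the coefficient at
$u^{-r}$ in \eqref{zz}. Thus
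\begin{equation}\label{lin}
Y_{-j,-i}^{(r)}+(-1)^{\bi\bj+\bj+r}\,Y_{ij}^{(r)}=0.
\end{equation}
The linear map $\lambda_r:-(-1)^{\bj}E_{ji}\mapsto Y_{ij}^{(r+1)}$ takes
$\End V$ onto the component of $L$ of degree $r$. Its composition with
\eqref{Lg} is $X\mapsto(X-(-1)^r\theta(X))\,t^r$. The kernel of this
composition consists of the elements $X+(-1)^r\theta(X)$. By \eqref{lin} with
$r+1$ in place of $r$, these elements are annihilated by $\lambda_r$. So
\eqref{Lg} is an isomorphism.

Its inverse extends to a surjective homomorphism $\varphi$ which is injective
on $\g$. It respects the comultiplications since $L$ consists of primitive
elements. Let $\U_n\subset\U(\g)$ be the span of the products of at most $n$
elements of $\g$. The map $\varphi$ is injective on $\U_0=\CC$, because
$\rho(1)\neq0$. Suppose it is injective on $\U_{n-1}$, and let $x\in\U_n$ lie
in its kernel. Then
$$
\Delta(x)-x\ot1-1\ot x\,\in\,\U_{n-1}\ot\U_{n-1}
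$$
is annihilated by $\varphi\ot\varphi$ and so equals zero. But all primitive
elements of $\U(\g)$ belong to $\g$. Indeed, $\Delta$ followed by the
multiplication doubles any primitive element, while it acts on
$\U_m/\U_{m-1}$ as $2^m$. Hence $x\in\g$ and $x=0$.
\end{proof}

%==============================================================================
\sect{s11}

The next lemma is proved by the argument of \cite[Proposition 2.12]{MNO}, which
was extended to twisted currents in \cite[Section~3]{N3}.

\begin{lemma}\label{L3}
Let $\omega$ be an involutive automorphism of a finite-dimensional Lie
superalgebra $\a$. Put $\h=\{\,h(t)\in\a[t]:\omega(h(t))=h(-t)\,\}$. Let
$\z\subset\h$ consist of the polynomials with values in the centre of $\a$.
Then the centre of $\U(\h)$ is $\U(\z)$.
\end{lemma}

\begin{proof}
Choose a basis of $\a$ which consists of homogeneous eigenvectors $y_\alpha$ of
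$\omega$ and contains a basis of the centre. The elements $y_\alpha t^r$ lying
in $\h$ form a basis of $\h$. Let $F\in\Sym(\h)$ be the leading term of a
central element of $\U(\h)$. For any basis vector $y$ of $\a$ choose $s$ such
that $y\,t^s\in\h$ and $s$ exceeds all the exponents of $t$ occurring in $F$.
The invariance of $F$ under $y\,t^s$ means that
$$
\sum_{\alpha,r}\,\bigl([\,y,y_\alpha]\,t^{r+s}\bigr)\,F_{\alpha r}=0
$$
where $F_{\alpha r}$ is the left derivative of $F$ with respect to
$y_\alpha t^r$. The first factors are linear in variables which do not occur in
$F$, and which are different for different $r$. Hence
$\sum_\alpha[\,y,y_\alpha]\ot F_{\alpha r}=0$ in $\a\ot\Sym(\h)$ for each $r$.
As $y$ is arbitrary, $F_{\alpha r}=0$ unless $y_\alpha$ is central. So
$F\in\Sym(\z)$. Now subtract an element of $\U(\z)$ with the leading term $F$
and use induction on the degree.
\end{proof}

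For $\a=\glN$ we have $\h=\g$. From now on $\z$ refers to this case. It has the
basis $E\,t,E\,t^3,\ldots$ where $E\in\glN$ is the identity matrix.

\begin{theorem}\label{T4}
The centre of $\YT$ is freely generated by $B^{(2)},B^{(4)},\ldots$ as a
commutative algebra.
\end{theorem}

\begin{proof}
These elements are central by Theorem \ref{T2}. By \eqref{A} the coefficient of
$A(u)$ at $u^{-r}$ is $T_{11}^{(r)}+\ldots+T_{NN}^{(r)}$ plus terms of degree
less than $r-1$. So the leading term of $B^{(2r)}$ is
\begin{equation}\label{lead}
2\,\bigl(Y_{11}^{(2r)}+\ldots+Y_{NN}^{(2r)}\bigr)=\varphi(-2\,E\,t^{2r-1}).
\end{equation}
By Theorem \ref{T3} and Lemma \ref{L3} the elements \eqref{lead} freely
generate the centre of $\gr\YT$. Hence the $B^{(2r)}$ are algebraically
independent. Also, the degree of any non-zero central element of $\YT$ can be
lowered by subtracting a polynomial in them.
\end{proof}

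%==============================================================================
\sect{s12}

Finally, consider the algebra $\Y$ of \cite{N}, that is the quotient of $\X$ by
the relation $Z(u)=1$. It is also a quotient of $\YT$ and inherits the
filtration from Section \ref{s10}.

\begin{corollary}\label{C1}
In $\Y[[u^{-1}]]$ we have $B(u)=1$. The map $\varphi$ induces an isomorphism
$\U(\g/\z)\to\gr\Y$, and the centre of $\Y$ is $\CC$.
\end{corollary}

\begin{proof}
If $Z(u)=1$ then $W(u)=0$ in \eqref{rec}. The induction used for Theorem
\ref{T2} then gives $B^{(r)}=0$ for all $r\geqslant1$. Conversely, by Theorem
\ref{T4} each $Z^{(r)}\in\YT$ is a polynomial in $B^{(2)},B^{(4)},\ldots\,$.
Applying the homomorphism $T(u)\mapsto1$ shows that this polynomial has no
constant term. So the kernel of $\YT\to\Y$ is generated by
$B^{(2)},B^{(4)},\ldots\,$.

Choose an ordered homogeneous basis of a graded complement to $\z$ in $\g$, and
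lift its image under $\varphi$ to $\YT$. Take all products $b\,y$ where $b$ is
a monomial in $B^{(2)},B^{(4)},\ldots$ and $y$ is an ordered monomial in the
lifts, with no odd factor repeated. By Theorem \ref{T3} and \eqref{lead} their
leading terms form a basis of $\gr\YT$. The products with $b\neq1$ span the
above kernel. Hence $\gr\Y$ is isomorphic to $\U(\g/\z)$.

Now $\g/\z$ is the twisted current Lie superalgebra of $\a=\glN/\CC E$. The
centre of $\a$ is zero. Indeed, if all $[\,X,E_{ij}]$ are multiples of $E$,
then the cases $i=j$ show that $X$ is diagonal, and the cases $i\neq j$ show
that $X\in\CC E$. By Lemma \ref{L3} the centre of $\gr\Y$ is $\CC$, and so is
the centre of $\Y$.
\end{proof}

In particular, the homomorphism $\U(\g)\to\gr\Y$ of \cite[Theorem~2]{N}
annihilates $E\,t$. That it has a kernel can also be checked without Theorem
\ref{T1}. By \eqref{rhoz} we have $\rho(Z^{(3)})=2\,t$. So $Z^{(3)}$ is a
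non-zero element of $\YT$, and its leading term is annihilated by the map
$\gr\YT\to\gr\Y$.

%==============================================================================
\end{document}
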